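\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\aa{\underline{a}}
\def\mm{\mathfrak{m}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Betti numbers of shifted monomial curves]{Sharp Periodicity and Sharp Bounds for the Betti Numbers of Shifted Monomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0=a_0<a_1<\cdots<a_n=w$. We show that all Betti numbers of the monomial curve $(t^{j+a_0},\ldots,t^{j+a_n})$ are periodic in $j$, with period $w$, once $j>(w-1)(w-n+1)$. This threshold is optimal for all $2\le n\le w$. Beyond it we give a formula for the Betti numbers and determine which shifts are complete intersections and which are Gorenstein. For every $j$, we show that the $i$-th Betti number of the tangent cone is at most $i\binom{w+1}{i+1}$. This proves the width conjectures of Herzog and Stamate and of Caviglia, Moscariello and Sammartano.
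\end{abstract}
\maketitle

\section*{Introduction}

A monomial curve in $\A^3$ is defined by at most three equations \cite{He}, while in $\A^4$ the number of equations can be arbitrarily large \cite{Br}. Herzog and Srinivasan predicted that this number is bounded, and even eventually periodic, when all the exponents are shifted by the same integer. In this paper we find where the periodicity begins and what the bound is.

Let $k$ be any field, let $n\ge2$, and fix integers $\aa=(a_0,\ldots,a_n)$ with $0=a_0<a_1<\cdots<a_n=w$. Put $d=\gcd(a_1,\ldots,a_n)$ and $D=w/d$. Let $P=k[x_0,\ldots,x_n]$ and $\mm=(x_0,\ldots,x_n)$. For $j\ge1$ set
$$
R_j=k[t^{j+a_0},\ldots,t^{j+a_n}]=P/I_j,\qquad G_j=\gr_\mm R_j,\qquad p=\frac{j}{\gcd(j,d)}.
$$
We write $\beta_i(M)=\dim_k\Tor^P_i(M,k)$ and $\mu(M)=\beta_0(M)$. The homogeneous coordinate ring of the projective closure of the curve is denoted by $R_j^h$, and its Betti numbers are taken over $P[z]$. Finally, $B=P/J$ is the homogeneous coordinate ring of the projective curve $(t^{a_0}:\cdots:t^{a_n})$, and $\rho=\reg B$.

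The conjecture of Herzog and Srinivasan says that $\beta_i(R_{j+w})=\beta_i(R_j)$ for $j\gg0$. It was proved for arithmetic sequences in \cite{GSS}. Jayanthan and Srinivasan \cite{JS} proved it for $n=2$, and showed for all $n$ that the complete intersections among the $R_j$ eventually recur with period $w$. Vu \cite{Vu} then proved the whole conjecture, and Herzog and Stamate \cite{HS} extended it to the tangent cones $G_j$. Vu's threshold is at least $\max\{w(n+\rho+2),\,w^2(w-a_1)\}$, and he suggested that the first of these terms should suffice. Smaller thresholds were found by Stamate \cite{St} for $n=2$ and by Conaway et al.\ \cite{CG}, who obtained $w^2$ for the first Betti number. Garc\'ia-Marco, Gimenez and Gonz\'alez-S\'anchez lowered the threshold for one step of Vu's proof, the equality $\beta_i(R_j)=\beta_i(R^h_j)$, and asked for a better threshold for periodicity \cite[Open problem 5.2]{GGG}.

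In Section 1 we define $B$-modules $E_c$, indexed by $c\in\ZZ/D$, which depend only on $\aa$. Put
$$
N=\max\{a_{n-1}\rho,\ (w-a_1)\rho-w\}.
$$

\vskip 2mm\noindent
{\bf Theorem \ref{main}} {\em We have $N\le(w-1)(w-n+1)$. If $j>N$, then $G_j$ is Cohen--Macaulay and
$$
\beta_i(R_j)=\beta_i(G_j)=\beta_i(R^h_j)=\beta_i(B)+\beta_{i-1}(E_{-p})\quad\text{for all } i\ge1.
$$
In particular, these numbers are periodic with period $w$ for $j>N$.}

\vskip 2mm
Since $N<w\rho$, this goes past the threshold suggested by Vu. By Proposition \ref{sharp}, the number $(w-1)(w-n+1)$ cannot be lowered for any $n$ and $w$, and when $n=2$ the number $N$ is the exact threshold for every $\aa$. The necessary conditions of \cite[Theorem 2.1]{JS} can now be replaced by a criterion. For $j>N$, the ring $R_j$ is a complete intersection if and only if $B$ is one and $D$ divides $p$. This is Corollary \ref{ci}, which also treats the Gorenstein property.

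We next consider all shifts, however small. The \emph{width} of a numerical semigroup is the difference between its largest and smallest minimal generators. Herzog and Stamate conjectured that in width $w$ the tangent cone is defined by at most $\binom{w+1}2$ equations, and they predicted the case of equality \cite[Conjecture 2.1]{HS}. Caviglia, Moscariello and Sammartano conjectured the bound $i\binom{w+1}{i+1}$ for the $i$-th Betti number of the semigroup ring \cite[Conjecture 1.3]{CMS}. They proved the bound $\binom wi(3\mathrm{e})^{\sqrt{2w}}$, and their conjecture for four generators when $w\ge40$. Tangent cones of semigroups with three generators are treated in \cite{LTV}. The common strengthening of the two conjectures is listed as an open problem in \cite{MS}, and we prove it.

\vskip 2mm\noindent
{\bf Corollary \ref{width}} {\em If $H$ is a numerical semigroup of width $w\ge1$, then
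$$
\beta_i(k[H])\le\beta_i(\gr_\mm k[H])\le i\binom{w+1}{i+1}\quad\text{for all }i\ge1.
$$
For $1\le i\le w$, the second inequality is an equality if and only if $H=\langle lw+1,lw+2,\ldots,(l+1)w+1\rangle$ for some $l\ge1$.}

\vskip 2mm
The finer comparison of $H$ with its interval completion, proposed in \cite[Conjecture 2.4]{HS}, is not proved here.

Vu observed that for large $j$ the Betti table of $R^h_j$ consists of that of $B$ and a part of high degree. Theorem \ref{main} identifies the module responsible for the second part. Splitting $B$ into residue classes over $k[x_0,x_n]$ is a device of Hoa and St\"uckrad \cite{HoS}. The use of Kneser's theorem modulo $a_n$ goes back to the work of Erd\H os and Graham on the Frobenius problem \cite{EG}.

\section{Monomial curves in $\PP^n$}

Put $b_i=a_i/d$ and $\eps_i=(b_i,D-b_i)$, so that $\eps_0=(0,D)$ and $\eps_n=(D,0)$. Let $S=\langle\eps_0,\ldots,\eps_n\rangle$. This semigroup lies in the lattice
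$$
\Lambda=\{(r,s)\in\ZZ^2 \mid r+s\equiv0 \bmod D\},\qquad \deg(r,s)=(r+s)/D.
$$
We write $y^u$, $u\in\ZZ^2$, for the monomials of $k[\ZZ^2]$. Then $B=k[S]$, with $x_i$ acting as $y^{\eps_i}$, and $B$ is a finite module over $T=k[x_0,x_n]$. The two coordinate projections of $S$ are
$$
S_1=\langle b_1,\ldots,b_n\rangle,\qquad S_2=\langle D-b_0,\ldots,D-b_{n-1}\rangle .
$$
Both have finite complement in $\NN$. Let $F_i$ be the largest integer not in $S_i$. Recall that $S_i$ is \emph{symmetric} if, for every $r\in\ZZ$, we have $r\in S_i$ exactly when $F_i-r\notin S_i$.

By the definition of $\rho$, the space $\Tor_i^P(B,k)$ vanishes in degrees greater than $i+\rho$. We use the following bound.

\begin{theorem}[\cite{GLP}]\label{glp}
The ideal of a nondegenerate integral curve of degree $D$ in $\PP^n$, over an algebraically closed field, has regularity at most $D-n+2$.
\end{theorem}

Betti numbers do not change under field extension, so $\rho\le D-n+1$.

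The \emph{class} of $(r,s)\in\Lambda$ is the residue of $r$ modulo $D$. A \emph{corner} is an element $u\in S$ such that $u-\eps_0\notin S$ and $u-\eps_n\notin S$. The corners index the minimal generators of $B$ over $T$. Regularity is determined by local cohomology, so it is the same over $T$ as over $P$. Hence every corner has degree at most $\rho$.

Put $N_1=b_{n-1}\rho$ and $N_2=(D-b_1)\rho$. Part (2) of the next lemma is a form of the structure theorem for iterated sumsets; compare \cite{GW}.

\begin{lemma}\label{fill}
Let $u=(r,s)\in\Lambda$.
\begin{enumerate}
\item Suppose $u\in S$ and $\deg u\le\rho$. If $r>N_1$, then $u-\eps_n\in S$. If $s>N_2$, then $u-\eps_0\in S$.
\item If $r>N_1-D$ and $s\in S_2$, or if $r\in S_1$ and $s>N_2-D$, then $u\in S$.
\item For $i=1,2$, every integer greater than $N_i-D$ lies in $S_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it is enough to prove the first half of each statement.

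(1) A sum of at most $\rho$ vectors taken from $\eps_0,\ldots,\eps_{n-1}$ has first coordinate at most $N_1$.

(2) Take an element of $S$ with second coordinate $s$, and subtract $\eps_0$ and $\eps_n$ until a corner $(r',s')$ is reached. Then $s'\le s$, and $(r',s')\equiv(r,s)$ modulo $D\ZZ^2$. By (1), $r'\le N_1<r+D$, so $r'\le r$. Thus $u\in(r',s')+D\NN^2\subseteq S$.

(3) Given $r>N_1-D$, choose $s\in S_2$ with $s\equiv-r$ modulo $D$ and apply (2).
\end{proof}

For $c\in\ZZ/D$ define
$$
\Sigma_c=\{(r,s)\in S_1\times S_2\mid r+s\equiv c \bmod D\},\qquad E_c=\bigoplus_{u\in\Sigma_c}k\,y^u .
$$
Since $\Sigma_c+S\subseteq\Sigma_c$, this is a $\ZZ^2$-graded $B$-module. It is free of rank $D$ over $T$. A basis is indexed by the pairs $(r,s)\in\Sigma_c$ in which $r$ and $s$ are the least elements of $S_1$ and $S_2$ in their residue classes modulo $D$. So $E_c$ is Cohen--Macaulay of dimension $2$, and its projective dimension over $P$ is $n-1$.

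\begin{lemma}\label{cyclic}
Let $c\in\ZZ/D$.
\begin{enumerate}
\item $\mu(E_c)=1$ if and only if $B$ is Cohen--Macaulay and $c=0$.
\item $\beta_{n-1}(E_c)=1$ if and only if $B$ is Cohen--Macaulay, $S_1$ and $S_2$ are symmetric, and $c\equiv F_1+F_2$ modulo $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $E_c$ is cyclic, then $\Sigma_c=u+S$ for some $u$. Both $\Sigma_c$ and $S$ project onto $S_1$ and $S_2$, and comparing least elements gives $u=0$. Hence $c=0$, and $B=E_0$ is Cohen--Macaulay.

Conversely, if $B$ is Cohen--Macaulay, it is free over $T$. Each class spans a $T$-summand of rank one, so it contains exactly one corner. The coordinates of this corner are then the least elements of $S_1$ and $S_2$ in their residue classes. Therefore $E_0=B$.

(2) The number $\beta_{n-1}(E_c)$ is the number of generators of $\Ext_P^{n-1}(E_c,P)$. By graded local duality, this module is a shift of $E^\vee=\Hom_T(E_c,T)$. Let $\tau:k[\ZZ^2]\to k[D\ZZ^2]$ be the projection that kills the monomials outside $k[D\ZZ^2]$. The basis dual to the $T$-basis $\{y^u\}$ above consists of the maps $f\mapsto\tau(y^{-u}f)$. Hence, as a $B$-module, $E^\vee$ is the span of the monomials with exponents in
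$$
\Sigma^\vee=\{(r,s)\in K_1\times K_2\mid r+s\equiv-c \bmod D\},
$$
where $K_i=\{r\in\ZZ\mid -r-D\notin S_i\}$. The least element of $K_i$ is $-F_i-D$.

If $E^\vee$ is cyclic, then $\Sigma^\vee$ is a translate of $S$, and projecting gives $K_i=S_i-F_i-D$ for $i=1,2$. These equalities say exactly that $S_1$ and $S_2$ are symmetric. When they hold, $\Sigma^\vee$ is a translate of $\Sigma_{F_1+F_2-c}$, and (1) applies.
\end{proof}

\section{Monomial curves in $\A^{n+1}$ for $j>N$}

Fix $j\ge1$. In addition to $p$, put
$$
e=\frac d{\gcd(j,d)},\qquad q=p+eD=\frac{j+w}{\gcd(j,d)},\qquad v=(p,-q)\in\Lambda .
$$
Then $\deg v=-e$. Define $\pi:\Lambda\to\ZZ$ by $\pi(r,s)=j\deg(r,s)+dr$, so that $\pi(\eps_i)=j+a_i$. Since $p$ and $e$ are coprime, $\ker\pi=\ZZ v$.

The rule $y^u\mapsto t^{\pi(u)}$ gives a surjection $B\to R_j$. The ideal $\mm^lR_j$ is spanned by the $t^{\pi(u)}$ with $u\in S$ and $\deg u\ge l$. So $G_j$ is the quotient of $B$ by the span of those $y^u$ for which $u$ does not have the largest degree in its fibre of $\pi|_S$. In other words, for every $j\ge1$,
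\begin{equation}\label{cone}
G_j=B\big/\operatorname{span}_k\{y^u\mid u\in S\cap(U+v)\},\qquad\text{where } U=S+\NN v.
\end{equation}

Write $E=E_{-p}$. Let $\phi$ and $\psi$ denote multiplication by $y^{(p,0)}$ and by $y^{(0,q)}$, respectively.

\begin{lemma}\label{exact}
If $j>N-w$, then $\phi$ and $\psi$ map $E$ into $B$, and the following sequences are exact:
\begin{gather*}
0\to E\xrightarrow{\ \phi-\psi\ }B\to R_j\to0,\qquad
0\to E\xrightarrow{\ \phi\ }B\to G_j\to0,\\
0\to E[z]\xrightarrow{\ z^e\phi-\psi\ }B[z]\to R^h_j\to0 .
\end{gather*}
\end{lemma}
\begin{proof}
We have $p\ge j/d>N_1-D$ and $q\ge(j+w)/d>N_2-D$. If $(r,s)\in\Sigma_{-p}$, then $(r,s+q)$ and $(r+p,s)$ lie in $\Lambda$, and hence in $S$ by Lemma \ref{fill}(2). This proves the first assertion. These two points differ by $v$. Conversely, any pair $u,u+v\in S$ arises in this way: take for $r$ the first coordinate of $u$, and for $s$ the second coordinate of $u+v$.

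Suppose that $u$ and $u+lv$ lie in $S$, with $l\ge2$. The first coordinate of $u+v$ is at least $p$. The second is at least $q$, so it lies in $S_2$ by Lemma \ref{fill}(3). By Lemma \ref{fill}(2), $u+v\in S$. Thus every nonempty fibre of $\pi|_S$ is an unbroken progression $u,u+v,\ldots,u+lv$.

It follows that the kernel of $B\to R_j$ is spanned by the binomials $y^{u+v}-y^u$ with $u,u+v\in S$. By \eqref{cone}, the kernel of $B\to G_j$ is spanned by the corresponding monomials $y^{u+v}$. Two monomials $y^uz^l$ and $y^{u'}z^{l'}$ agree in $R^h_j$ exactly when $\pi(u)=\pi(u')$ and $\deg u+l=\deg u'+l'$. So the kernel of $B[z]\to R_j^h$ is spanned over $k[z]$ by the corresponding binomials $z^ey^{u+v}-y^u$.

These three kernels are the images of the three maps in the statement. The maps are injective because $k[\ZZ^2][z]$ is a domain.
\end{proof}

\begin{theorem}\label{main}
We have $N\le(w-1)(w-n+1)$. If $j>N$, then $G_j$ is Cohen--Macaulay and
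$$
\beta_i(R_j)=\beta_i(G_j)=\beta_i(R^h_j)=\beta_i(B)+\beta_{i-1}(E_{-p})\quad\text{for all } i\ge1.
$$
In particular, these numbers are periodic with period $w$ for $j>N$.
\end{theorem}
\begin{proof}
Clearly $N\le(w-1)\rho$, and $\rho\le w-n+1$ by Theorem \ref{glp}. Now let $j>N$. Then $p\ge j/d>N_1$ and $q\ge(j+w)/d>N_2$.

\vskip 2mm\noindent
\textsc{Claim:} Both $\phi$ and $\psi$ induce the zero map $\Tor^P_i(E,k)\to\Tor^P_i(B,k)$ for all $i$.

\vskip 2mm\noindent
\textit{Proof of Claim:} Compute $\Tor$ with the Koszul complex on $x_0,\ldots,x_n$. The ideal $\phi(E)$ of $B$ is spanned by monomials. Let $\zeta$ be an $i$-cycle whose coefficients lie in $\phi(E)$ and are homogeneous of degree $l$. We must show that $\zeta$ is a boundary in the Koszul complex of $B$.

If $l>\rho$, this holds because $\Tor_i^P(B,k)$ vanishes in degree $i+l$. Suppose $l\le\rho$. Every monomial $y^{(r,s)}$ occurring in $\zeta$ has $r\ge p>N_1$, so it is divisible by $x_n$ in $B$ by Lemma \ref{fill}(1). Thus $\zeta=x_n\zeta'$ for a chain $\zeta'$ with coefficients in $B$. As $B$ is a domain, $\zeta'$ is a cycle. Since $x_n$ annihilates Koszul homology, $\zeta$ is a boundary. The same argument applies to $\psi$, using $s\ge q>N_2$ and the variable $x_0$. This proves the claim.

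\vskip 2mm
By the claim, each of the three injections in Lemma \ref{exact} induces zero on $\Tor$, taken over $P[z]$ for the third. The long exact sequences give the formula. In particular $\beta_{n+1}(G_j)=\beta_{n+1}(R_j)=0$, so the one-dimensional ring $G_j$ is Cohen--Macaulay. Finally, replacing $j$ by $j+w$ preserves $\gcd(j,d)$ and replaces $p$ by $p+eD$. This does not change $E_{-p}$.
\end{proof}

\begin{corollary}\label{ci}
Let $j>N$.
\begin{enumerate}
\item[(a)] $R_j$ is a complete intersection if and only if $B$ is a complete intersection and $D$ divides $p$.
\item[(b)] $R_j$ is Gorenstein if and only if $B$ is Cohen--Macaulay, $S_1$ and $S_2$ are symmetric, and $D$ divides $p+F_1+F_2$.
\end{enumerate}
The same criteria hold for $G_j$ and $R_j^h$.
\end{corollary}
\begin{proof}
The ideals $I_j$ and $J$ have heights $n$ and $n-1$, and $\mu(I_j)=\mu(J)+\mu(E)$. So $\mu(I_j)=n$ if and only if $\mu(J)=n-1$ and $\mu(E)=1$. Now (a) follows from Lemma \ref{cyclic}(1).

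The type of $R_j$ is $\beta_n(B)+\beta_{n-1}(E)$. The second term is positive, and the first vanishes when $B$ is Cohen--Macaulay. So (b) follows from Lemma \ref{cyclic}(2). The last statement holds because the three rings have the same codimension and the same Betti numbers.
\end{proof}

The threshold of Theorem \ref{main} is attained, already by the number of equations.

\begin{proposition}\label{sharp}
We have $\mu(I_j)<\mu(I_{j+w})$ in each of the following cases:
\begin{enumerate}
\item $n=2$, $\aa$ is arbitrary, and $j=N$;
\item $2\le n\le w$, $\aa=(0,1,\ldots,n-2,w-1,w)$, and $j=(w-1)(w-n+1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $j\ge N$. Hence $I_j/J\cong E$ by Lemma \ref{exact}, and $\mu(I_{j+w})=\mu(J)+\mu(E)$ by Theorem \ref{main}. In view of the exact sequence
$$
J/\mm J\to I_j/\mm I_j\to E/\mm E\to0,
$$
it suffices to find $f\in J\setminus\mm J$ with $f\in\mm I_j$. Note that an element of $I_j$ which is divisible by a variable lies in $\mm I_j$, because $I_j$ is prime and contains no variable.

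(1) Here $J$ is generated by $f=x_1^D-x_0^{D-b_1}x_2^{b_1}$, and $\rho=D-1$. If $j=a_1(D-1)$, then $g=x_1^{D-1}-x_0^D$ lies in $I_j$, and $x_0$ divides $f-x_1g$. Otherwise $j+w=(w-a_1)(D-1)$, which forces $D\ge3$. Then $g=x_1^{D-1}-x_2^{D-2}$ lies in $I_j$, and $x_2$ divides $f-x_1g$. In either case $f\in\mm I_j$.

(2) For $n=2$ this is a case of (1), so let $n\ge3$. Put $h=w-n+1$ and
$$
f=x_{n-1}^{h+1}-x_{n-2}x_n^h\in J.
$$
The second coordinate of $h\eps_{n-1}$ is $h$, while those of $\eps_0,\ldots,\eps_{n-2}$ exceed $h$. So $x_{n-1}^h$ is the only monomial of $P$ of its $\Lambda$-degree, and it occurs in no element of $J$. Therefore $f\notin\mm J$.

Since $j=(w-1)h$, the binomials $g_1=x_{n-1}^h-x_0^{h+1}$ and $g_2=x_n^h-x_0x_1^h$ lie in $I_j$. The identity
$$
f-x_{n-1}g_1+x_{n-2}g_2=x_0\,(x_0^hx_{n-1}-x_1^hx_{n-2})
$$
shows that $f\in\mm I_j$.
\end{proof}

In case (1) we must have $\mu(I_j)=2$ and $\mu(I_{j+w})=3$, by \cite{He}. Taking $\aa=(0,w-1,w)$, we see that $(w-1)^2$ is also the best threshold in terms of $w$ alone for the periodicity of complete intersections.

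\section{Monomial curves in $\A^{n+1}$ for arbitrary $j$}

In this section $j\ge1$ is arbitrary, so $G=G_j$ need not be Cohen--Macaulay. We estimate its Koszul homology with respect to $x_0,x_n$ one class at a time.

Let $X\subseteq\ZZ/D$ be the set of residues of $b_0,\ldots,b_{n-1}$. It has $n$ elements, contains $0$, and generates $\ZZ/D$. Write $lX$ for its $l$-fold sumset, with $0X=\{0\}$. For $c\in\ZZ/D$, let $\delta(c)$ be the least $l$ with $c\in lX$. This is also the least degree of an element of $S$ of class $c$. List the $D$ numbers $\delta(c)$ as $\delta_1\le\cdots\le\delta_D$. Then
$$
\delta_1=0,\qquad\delta_2=\cdots=\delta_n=1,\qquad\delta_m\ge2\ \text{ for } m>n.
$$
Sums over $m>n$ will mean sums over $n<m\le D$.

\begin{lemma}\label{kneser}
If $n<m\le D$, then
$$
m-1\ \ge\ n+(\delta_m-2)\lceil n/2\rceil\ \ge\ n\delta_m/2 .
$$
\end{lemma}
\begin{proof}
Put $l=\delta_m-1\ge1$. The set $lX$ consists of the classes $c$ with $\delta(c)\le l$, so $|lX|\le m-1<D$. Hence the stabilizer $K=\{c\mid c+lX=lX\}$ is a proper subgroup of $\ZZ/D$. Kneser's theorem \cite[Chapter 4]{Na} states that
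$$
|lX|\ge|X+K|+(l-1)\big(|X+K|-|K|\big).
$$
Since $X$ contains $0$ and generates $\ZZ/D$, the set $X+K$ contains at least two cosets of $K$. So the integer $|X+K|-|K|$ is at least $|X+K|/2\ge n/2$, and the lemma follows.
\end{proof}

Put $\overline G=G/(x_0,x_n)G$ and $\sigma=\dim_k\big(0:_G(x_0,x_n)\big)$. The ring $\overline G$ is spanned by the images of the $y^u$ with $u$ a corner.

\begin{lemma}\label{count}
With this notation, the following hold.
\begin{enumerate}
\item The class $c$ contains at most $\max\{1,\delta(c)\}$ corners, and the least of their degrees is $\delta(c)$.
\item $\sigma\le\sum_{m>n}(\delta_m-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $u_c=(r_c,s_c)\in S$ of class $c$ and degree $\delta(c)$. It is a corner. Let $Y\subseteq\Lambda\cap\NN^2$ be a set of points of class $c$ which avoids $u_c+D\NN^2$, and in which no two points have the same first coordinate or the same second coordinate. Each $(r,s)\in Y$ has $0\le r<r_c$ or $0\le s<s_c$. Therefore
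\begin{equation}\label{anti}
|Y|\le\lfloor r_c/D\rfloor+\lfloor s_c/D\rfloor=\max\{0,\delta(c)-1\}.
\end{equation}
For the equality, note that $u_0=0$, and that for $c\ne0$ the numbers $r_c$ and $s_c$ are not multiples of $D$ and have sum $\delta(c)D$.

(1) The corners of class $c$ other than $u_c$ form such a set $Y$.

(2) By \eqref{cone}, the space $0:_G(x_0,x_n)$ has a basis consisting of the $y^u$, $u\in S$, for which $u'=u-v$ satisfies
$$
u'\notin U,\qquad u'+\eps_0\in U,\qquad u'+\eps_n\in U.
$$
The second coordinate of $u'$ is at least $q>0$. Its first coordinate is that of $u'+\eps_0\in U$, so it is nonnegative. Thus $u'\in\Lambda\cap\NN^2$.

If two such points $u'$ agreed in one coordinate, they would differ by a positive multiple of $\eps_0$ or of $\eps_n$, and the larger would lie in $U$. Moreover, none of them lies in $u_c+D\NN^2$, since this set is contained in $U$. So the points $u'$ of class $c$ form a set $Y$ as above. Summing \eqref{anti} over $c$ gives the bound.
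\end{proof}

We also need two elementary estimates for Artinian rings. The first rests on a weak form of Macaulay's bound for the growth of Hilbert functions.

\begin{lemma}\label{artin}
Let $Q=k[z_1,\ldots,z_\nu]$ with $\nu\ge1$, and let $C=Q/\mathfrak a$ be a nonzero standard graded Artinian ring. Put $h_l=\dim_kC_l$. Then
\begin{enumerate}
\item $\displaystyle\beta^Q_1(C)\le1+(\nu-1)\sum_{l\ge0}\frac{h_l}{l+1}$;
\item $\displaystyle\beta^Q_i(C)\le i\binom{\nu+1}{i+1}+\binom\nu i\sum_{l\ge2}h_l$ for all $i\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Passing to an initial ideal preserves the $h_l$ and does not decrease $\beta_1$. So assume that $\mathfrak a$ is a monomial ideal, with $\gamma_l$ minimal generators of degree $l$.

Consider the pairs $(f,z_i)$, where $f\notin\mathfrak a$ is a monomial of degree $l$. Let the weight of such a pair be the exponent of $z_i$ in $z_if$. The total weight is $(l+\nu)h_l$. A monomial of degree $l+1$ which lies outside $\mathfrak a$, or which is a minimal generator of $\mathfrak a$, is the product $z_if$ for pairs of total weight $l+1$. Hence
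$$
\gamma_{l+1}+h_{l+1}\le\frac{l+\nu}{l+1}\,h_l=h_l+(\nu-1)\frac{h_l}{l+1}.
$$
Sum over $l\ge0$ and use $h_0=1$.

(2) The Koszul complex gives $\beta_i^Q(C_{\ge2})\le\binom\nu i\dim_kC_{\ge2}$. So it suffices to show that $C'=C/C_{\ge2}$ satisfies $\beta^Q_i(C')\le i\binom{\nu+1}{i+1}$.

If $h_1=\nu$, then $C'=Q/(z_1,\ldots,z_\nu)^2$, and equality holds by the Eagon--Northcott complex. If $h_1<\nu$, we may assume that $z_\nu$ annihilates $C'$. Then $\beta_i^Q(C')=\beta_i^{Q/(z_\nu)}(C')+\beta_{i-1}^{Q/(z_\nu)}(C')$. Use induction on $\nu$, starting from the trivial case $\nu=0$. The sum is at most $i\binom\nu{i+1}+(i-1)\binom\nu i$ if $i\ge2$, and at most $\binom\nu2+1$ if $i=1$. In both cases it is at most $i\binom{\nu+1}{i+1}$.
\end{proof}

\begin{theorem}\label{bound}
For all $j\ge1$ and $i\ge1$,
$$
\beta_i(R_j)\le\beta_i(G_j)\le i\binom{D+1}{i+1}.
$$
If $n<D$ and $i\le D$, then the second inequality is strict.
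\end{theorem}
\begin{proof}
The first inequality is the standard comparison between a ring and its associated graded ring. For the second we may assume $i\le n+1$, since otherwise $\beta_i(G)=0$.

Let $L=\dim_k\overline G$, and consider the Koszul homology modules $M_b=H_b(x_0,x_n;G)=\Tor^T_b(G,k)$. Then $\dim_kM_0=L$ and $\dim_kM_2=\sigma$. As $G$ has dimension one, it is a finite $T$-module of rank zero, and so $\dim_kM_1=L+\sigma$.

Let $Q=k[x_1,\ldots,x_{n-1}]$. There is a spectral sequence
$$
H_a(x_1,\ldots,x_{n-1};M_b)\Longrightarrow\Tor^P_{a+b}(G,k),
$$
and the term on the left has dimension at most $\binom{n-1}a\dim_kM_b$. Using this estimate for $b=1,2$, we get
\begin{equation}\label{ss}
\beta_i(G)\le\beta_i^Q(\overline G)+L\binom{n-1}{i-1}+\sigma\binom n{i-1}.
\end{equation}
Put $\Delta=\sum_{m>n}\delta_m$ and $h_l=\dim_k\overline G_l$. Lemma \ref{count}(1) gives
\begin{equation}\label{hf}
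L\le n+\Delta,\qquad\sum_{l\ge2}h_l\le\Delta,\qquad
\sum_{l\ge0}\frac{h_l}{l+1}\le\frac{n+1}2+\sum_{m>n}\frac{\delta_m}{\delta_m+1}.
\end{equation}
We shall compare the resulting bounds, term by term, with
\begin{equation}\label{target}
i\binom{D+1}{i+1}=i\binom{n+1}{i+1}+\sum_{m>n}i\binom mi .
\end{equation}

\vskip 2mm\noindent
\textsc{Case 1:} $2\le i\le n+1$. Combine \eqref{ss} and \eqref{hf} with Lemmas \ref{artin}(2) and \ref{count}(2). Since $n\binom{n-1}{i-1}=i\binom ni$, we obtain
$$
\beta_i(G)\le i\binom{n+1}{i+1}+\sum_{m>n}\left[\delta_m\binom ni+(\delta_m-1)\binom n{i-1}\right].
$$
The $m$-th summand is strictly less than $\delta_m\binom{n+1}i$. On the other hand, by Lemma \ref{kneser},
$$
\binom mi\Big/\binom{n+1}i=\prod_{l=0}^{i-1}\frac{m-l}{n+1-l}\ \ge\ \frac{m-1}n\ \ge\ \frac{\delta_m}2\ \ge\ \frac{\delta_m}i .
$$
So the $m$-th summand is strictly less than $i\binom mi$, and \eqref{target} finishes this case.

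\vskip 2mm\noindent
\textsc{Case 2:} $i=1$ and $n\ge3$. We use Lemma \ref{artin}(1) instead of (2). Since $1+(n-2)(n+1)/2+n=\binom{n+1}2$, we obtain
$$
\beta_1(G)\le\binom{n+1}2+\sum_{m>n}\theta_m,\qquad\theta_m=(n-2)\frac{\delta_m}{\delta_m+1}+2\delta_m-1 .
$$
By \eqref{target} it suffices to prove $\theta_m<m$. If $n=3$, the first inequality of Lemma \ref{kneser} gives $m\ge2\delta_m>\theta_m$. Suppose $n\ge4$. The fraction $\delta_m/(\delta_m+1)$ is less than $1$ and at most $\delta_m/2$. Hence, by Lemma \ref{kneser},
$$
\theta_m<(n-4)\frac{\delta_m}2+2+2\delta_m-1=\frac{n\delta_m}2+1\le m.
$$

\vskip 2mm\noindent
\textsc{Case 3:} $i=1$ and $n=2$. Here $\overline G$ is a quotient of $k[x_1]/(x_1^D)$, so $\beta_1^Q(\overline G)=1$ and $L\le D$. Lemma \ref{kneser} gives $\delta_m\le m-1$, so $\sigma\le\binom{D-1}2$. By \eqref{ss},
$$
\beta_1(G)\le1+D+\binom{D-1}2=\binom{D+1}2-(D-2).
$$
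This gives the required inequality, and it is strict when $D>2$.
\end{proof}

In the next statement, Betti numbers are taken over the polynomial ring on the minimal generators of $H$.

\begin{corollary}\label{width}
If $H$ is a numerical semigroup of width $w\ge1$, then
$$
\beta_i(k[H])\le\beta_i(\gr_\mm k[H])\le i\binom{w+1}{i+1}\quad\text{for all }i\ge1.
$$
For $1\le i\le w$, the second inequality is an equality if and only if $H=\langle lw+1,lw+2,\ldots,(l+1)w+1\rangle$ for some $l\ge1$.
\end{corollary}
\begin{proof}
If $H$ has two minimal generators, both rings are hypersurfaces and the statement is immediate. Otherwise write the minimal generators as $j+a_0,\ldots,j+a_n$. Since $D\le w$, the inequalities follow from Theorem \ref{bound}.

By the same theorem, equality for some $i\le w$ forces $n=D=w$, so that $H$ is minimally generated by $w+1$ consecutive integers. For such a semigroup and any $1\le i\le w$, \cite[Proposition 2.8]{HS} says that equality holds precisely when the least generator is $lw+1$ with $l\ge1$.
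\end{proof}

\section{Examples}

The first example computes all the Betti numbers of a family beyond the threshold.

\begin{example}
Let $\aa=(0,1,3,4)$. The ring $B$ of the rational quartic has Betti numbers $(1,4,4,1)$ and $\rho=2$, so $N=6$. Here $S_1=S_2=\NN$. The module $E_c/(x_0,x_3)E_c$ has a basis indexed by the $(r,s)$ with $0\le r,s\le3$ and $r+s\equiv c$ modulo $4$, and $x_1,x_2$ act by adding $(1,3)$ and $(3,1)$. Counting generators and socle elements gives the Betti numbers of $E_c$. For $j>6$, Theorem \ref{main} yields
$$
\begin{array}{c|cccc}
j \bmod 4&0&1&2&3\\ \hline
\beta(E_{-j})&(2,5,3)&(4,8,4)&(3,5,2)&(2,4,2)\\
\beta(R_j)&(1,6,9,4)&(1,8,12,5)&(1,7,9,3)&(1,6,8,3)
\end{array}
$$
The pattern fails at $j=6$, where $\mu(I_6)<7$ by Proposition \ref{sharp}.
\end{example}

The next family appears in \cite{JS}, where the shifts $j=28l$ with $l>1$ are shown to be complete intersections.

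\begin{example}
Let $\aa=(0,11,16,28)$. The binomials $x_1^4-x_0^2x_2x_3$ and $x_2^7-x_0^3x_3^4$ lie in $J$. They define a quotient of $P$ which is free of rank $28=D$ over $T$, so they generate $J$. Thus $\rho=9$ and $N=144$, whereas $w^2=784$. For $j>144$, the ring $R_j$ is a complete intersection if and only if $28$ divides $j$.
\end{example}

The last example shows why $p$, and not $j$, appears in Corollary \ref{ci}.

\begin{example}
Let $\aa=(0,3,6)$. Then $d=3$, $D=2$, the projective curve is a conic, and $N=3$. For $j>3$, the ring $R_j$ is a complete intersection exactly when $j$ is even. So the conclusion $a_n\mid j$ in \cite[Theorem 2.1(a)]{JS}, which Corollary \ref{ci} recovers when $d=1$, can fail for arbitrarily large $j$ when $d>1$. For $n=2$ the complete intersection shifts were already described in \cite{St}.
\end{example}

\end{document}
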